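\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\Ree}{Re}
\numberwithin{equation}{section}

\begin{document}

\title[The parabolic Signorini problem by a single blow-up]{Optimal regularity for the parabolic Signorini problem by a single blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Arya and Shi on optimal regularity and on the regular free boundary for the parabolic Signorini problem with $W^{1,1}_p$ coefficients and $L^p$ right-hand side, $p>n+2$. Both follow from one blow-up argument, which takes the place of the Carleman estimate and the epiperimetric inequality. The argument also removes the logarithmic loss for $p<2(n+2)$ and improves the regularity of the free boundary in time.
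\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the regularity theory of the parabolic Signorini problem with rough data. Let $n\geq2$, $Q_1=B_1\times(-1,0]\subset\R^{n+1}$, $Q_1^+=Q_1\cap\{x_n>0\}$ and $Q_1'=Q_1\cap\{x_n=0\}$. We consider solutions $u\in W^{1,0}_2(Q_1^+)$, in the sense of variational inequalities, of
\begin{equation}\label{eq:main}
\begin{aligned}
\p_tu-\di(A\nabla u)&=f&&\text{in }Q_1^+,\\
u\geq0,\quad \p_\nu^Au\geq0,\quad u\,\p_\nu^Au&=0&&\text{on }Q_1',
\end{aligned}
\end{equation}
where $\p_\nu^Au=-e_n\cdot A\nabla u$. The matrix $A=A(x,t)$ is symmetric, and for some $p\in(n+2,\infty]$ we assume that $f\in L^p(Q_1^+)$ and
\begin{equation}\label{eq:A}
\lambda I\leq A\leq\lambda^{-1}I,\qquad \|\nabla A\|_{L^p(Q_1^+)}+\|\p_tA\|_{L^p(Q_1^+)}\leq M .
\end{equation}
We put $\gamma=1-\frac{n+2}{p}$, so that $\gamma>\frac12$ exactly when $p>2(n+2)$. The free boundary is the relative boundary $\Gamma_u=\p_{Q_1'}\{u>0\}$.

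\subsection{Main results}
The first theorem contains the optimal regularity theorem of Arya and Shi \cite[Theorem 1]{AS}.

\begin{thm}\label{thm:opt}
Let $u$ solve \eqref{eq:main} under \eqref{eq:A}, and let $N=\|u\|_{L^2(Q_1^+)}+\|f\|_{L^p(Q_1^+)}$. The following hold with $C=C(n,p,\lambda,M)$.
\begin{itemize}
\item[(i)] If $2(n+2)<p\leq\infty$, then $\|u\|_{H^{3/2,3/4}(\overline{Q_{1/4}^+})}\leq CN$.
\item[(ii)] If $n+2<p<2(n+2)$, then $\|u\|_{H^{1+\gamma,(1+\gamma)/2}(\overline{Q_{1/4}^+})}\leq CN$.
\item[(iii)] If $p=2(n+2)$, then for $(x,t),(y,s)\in\overline{Q_{1/4}^+}$ and $r=\max\{|x-y|,|t-s|^{1/2}\}$,
\begin{align*}
|\nabla u(x,t)-\nabla u(y,s)|&\leq CN\,r^{1/2}\,(2+|\ln r|),\\
|u(x,t)-u(x,s)|&\leq CN\,|t-s|^{3/4}\,\big(2+\big|\ln|t-s|\big|\big).
\end{align*}
\end{itemize}
\end{thm}

\begin{rmk}
Part (i) is the estimate of \cite{AS}, and the solution $\Ree(x_{n-1}+ix_n)^{3/2}$ shows that its spatial exponent is sharp. In cases (ii) and (iii), the estimates of \cite{AS} carry the square of a logarithm. The normalizations of $A$ imposed there are not needed here.
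\end{rmk}

The proof measures, at a free boundary point and at scale $r$, the $L^2$ distance $E(r)$ from $u$ to a suitably chosen $3/2$-homogeneous solution $P$. Its one substantial step is the estimate
\begin{equation}\label{eq:intro}
E(r)\leq Cr^{1+\gamma}\qquad(\gamma<1),
\end{equation}
which holds at all free boundary points, regular or not. By \eqref{eq:intro}, the coefficient of $P$ changes by $O(r^{\gamma-1/2})$ from one dyadic scale to the next. The three cases of Theorem \ref{thm:opt} are the three ways in which the sum of these increments can behave.

We prove \eqref{eq:intro} by blowing up $u-P$ at the worst scale. If $P$ stays comparable to $u-P$, the limit is described by a Liouville theorem for the Signorini problem. If $P$ dominates, the limit solves the heat equation in a slit domain. The obstruction in the second case is the solution $\Ree(x_{n-1}+ix_n)^{1/2}$, which corresponds to a translation of the free boundary and decays too slowly at the origin. We exclude it through the choice of the worst scale, which is made to maximize
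\[
\frac{E(r)}{r^{1+\gamma}+\delta r^{1+\alpha}}\qquad\text{over all } r\in(0,1].
\]
Here $\alpha>0$ is any exponent for which $H^{1+\alpha,(1+\alpha)/2}$ regularity is already known. The term with $\delta>0$ makes the supremum finite. The blow-up is then controlled at \emph{smaller} scales as well as larger ones, and so it vanishes at the origin to order $1+\alpha>\frac12$. The resulting bound does not depend on $\delta$.

\medskip

For $\gamma>\frac12$ the increments are summable, and \eqref{eq:intro} becomes an asymptotic expansion which also describes the free boundary. As in \cite{AS}, the vanishing order at $z_0=(x_0,t_0)\in\Gamma_u$ is $\kappa_{z_0}=\limsup_{r\to0}\ln H(r)/(2\ln r)$, where
\[
H(r)=\frac1{r^2}\int_{t_0-4r^2}^{t_0-r^2}\int_{B_1^+}\frac{u^2}{(t_0-t)^{n/2}}\exp\Big(-\frac{A(z_0)^{-1}(x-x_0)\cdot(x-x_0)}{4(t_0-t)}\Big)\,dx\,dt .
\]
(Cutting off $u$ away from $x_0$, as is done in \cite{AS}, changes $H(r)$ by an exponentially small amount.) The second theorem contains \cite[Theorem 2]{AS}.

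\begin{thm}\label{thm:fb}
Let $u$ solve \eqref{eq:main} under \eqref{eq:A}, with $p>2(n+2)$. Then $\mathcal R_u=\{z\in\Gamma_u:\kappa_z=\frac32\}$ is relatively open in $\Gamma_u$. Every point of $\mathcal R_u$ has a neighborhood $V$ in $Q_1'$ such that, after a rotation of $\R^{n-1}$,
\[
\mathcal R_u\cap V=\{(x'',x_{n-1},0,t)\in V:\ x_{n-1}=g(x'',t)\},
\]
with $g\in H^{1+\beta,(1+\beta)/2}$ for some $\beta\in(0,1)$.
\end{thm}

In particular $g\in H^{1,1/2}$ and $\nabla_{x''}g\in H^{\beta,\beta/2}$, which is the conclusion in \cite{AS}. The improvements for $f=0$ obtained there are recovered in Remark \ref{rmk:f0}.

\subsection{Background and known results}
H\"older continuity of $\nabla u$, with an unspecified exponent, is due to Arkhipova and Uraltseva \cite{AU88,AU96}. The optimal exponent was found by Athanasopoulos and Caffarelli \cite{AC} for the Laplacian, and by Danielli, Garofalo, Petrosyan and To \cite{DGPT} for the heat operator, the latter by means of a frequency formula.

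For \eqref{eq:main}, Arya and Shi \cite{AS} prove a Carleman estimate, modelled on the elliptic one in \cite{KRS}, together with Gaussian $H^2$ estimates. They deduce doubling and almost optimal growth, and then reach the optimal exponent through the decay of a Weiss energy, following \cite{Shi}. They apply the same machinery to singular points in \cite{AS2}, about which our method says nothing. Frequency formulas and epiperimetric inequalities also underlie the results of Jeon and Petrosyan \cite{JP} on parabolic almost minimizers and of Spadaro \cite{Sp} on quasilinear elliptic problems.

The works closest to ours are elliptic. The idea of subtracting the $3/2$-homogeneous profile and linearizing around it is Andersson's \cite{An}. R\"uland and Shi \cite{RS} used it for H\"older coefficients, in a second stage after almost optimal regularity, with the epiperimetric inequality supplying compactness. Figalli, Ros-Oton and Serra \cite{FRS} obtained optimal regularity by compactness for nonlocal obstacle problems, including parabolic ones. Blowing up at the worst scale is the method of Simon \cite{Si}, and we use it in a form close to that of Serra \cite{Se}. The stationary part of Lemma \ref{lem:nonlinear} follows \cite[Proposition 9.9]{PSU} and \cite{An,RS}. The passage from growth to regularity in Section \ref{sec:opt} and the comparison of nearby points in Section \ref{sec:fb} are standard, cf.\ \cite{DGPT,AS}.

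What we add is that one blow-up, with the two-sided control of scales described above, is enough. Besides linear theory, we quote only the estimate of Arkhipova and Uraltseva, which is also the starting point of \cite{AS}, and the elliptic Alt--Caffarelli--Friedman formula. No result of \cite{AS} is used, and neither is optimal regularity for constant coefficients.

\subsection{Plan of the paper}
Section \ref{sec:pre} fixes notation and states the results we quote. Section \ref{sec:liouville} contains two Liouville theorems, and Section \ref{sec:decay} the proof of \eqref{eq:intro}. Theorems \ref{thm:opt} and \ref{thm:fb} are deduced in Sections \ref{sec:opt} and \ref{sec:fb}.

\section{Preliminaries}\label{sec:pre}

If $p=\infty$, we replace $p$ by a finite exponent larger than $2(n+2)$. Thus $0<\gamma<1$ from now on. Constants $C$ depend only on $n,p,\lambda,M$ unless otherwise indicated.

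\subsection{Notation}
We write $z=(x,t)$, $x=(x',x_n)$, $x'=(x'',x_{n-1})$ and $\p_\nu=-\p_n$. We use the metric $d((x,t),(y,s))=\max\{|x-y|,|t-s|^{1/2}\}$ and the cylinders $Q_r(z_0)=B_r(x_0)\times(t_0-r^2,t_0]$. A superscript $+$ on a set denotes its intersection with $\{x_n>0\}$, and a prime its intersection with $\{x_n=0\}$. For $0<\beta<1$ let
\[
[u]_{1+\beta;U}=\sup_{z,\bar z\in U}\frac{|\nabla u(z)-\nabla u(\bar z)|}{d(z,\bar z)^\beta}+\sup_{(x,t),(x,s)\in U}\frac{|u(x,t)-u(x,s)|}{|t-s|^{(1+\beta)/2}} .
\]
Adding $\sup_U(|u|+|\nabla u|)$ gives the norm of $H^{1+\beta,(1+\beta)/2}(U)$. By Morrey's embedding,
\begin{equation}\label{eq:holderA}
|A(z)-A(\bar z)|\leq Cd(z,\bar z)^\gamma .
\end{equation}

We need estimates both before and after the time of a free boundary point. Given $T\in[0,\infty]$, the time for which the solution continues to exist, we put
\[
D_r=B_r^+\times\big(-r^2,\min\{r^2,T\}\big),\qquad \|w\|_r=\Big(r^{-n-2}\int_{D_r}w^2\Big)^{1/2}.
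\]
No constant will depend on $T$. A solution of \eqref{eq:main} in $D_r$ is understood to satisfy the boundary conditions on $\{x_n=0\}$.

\subsection{Known estimates}
The first result is from \cite{AU88,AU96}; for the heat operator see also \cite[Section 3]{DGPT}.

\begin{prop}[Arkhipova--Uraltseva]\label{prop:AU}
There is $\alpha=\alpha(n,p,\lambda,M)>0$ such that every solution of \eqref{eq:main} under \eqref{eq:A} satisfies, for $0<\theta<1$,
\[
\|u\|_{H^{1+\alpha,(1+\alpha)/2}(Q_\theta^+)}+\|\p_tu\|_{L^2(Q_\theta^+)}\leq C(\theta)\big(\|u\|_{L^2(Q_1^+)}+\|f\|_{L^p(Q_1^+)}\big).
\]
\end{prop}

In particular the boundary conditions hold pointwise. Below, $A$ will be translated, conjugated by linear maps of bounded distortion, and replaced by $A(rx,r^2t)$ with $r\leq1$. Since $p>n+2$, the resulting matrices satisfy \eqref{eq:A} on cylinders of unit size, with constants depending only on $n,p,\lambda,M$. We call these matrices, and the identity, \emph{admissible}, and we fix one exponent
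\[
0<\alpha<\min\{\gamma,\tfrac12\}
\]
for which Proposition \ref{prop:AU} holds for all of them. Applying it in $Q_{3r}^+(0,\tau)$ and letting $\tau\uparrow\min\{r^2,T\}$, we get for a solution in $D_{4r}$
\begin{equation}\label{eq:AU}
\sup_{D_r}(|u|+r|\nabla u|)+r^{1+\alpha}[u]_{1+\alpha;D_r}+r^2\|\p_tu\|_r\leq C\big(\|u\|_{4r}+r^{1+\gamma}\|f\|_{L^p(D_{4r})}\big)
\end{equation}
whenever $A(rx,r^2t)$ is admissible. For the heat operator this holds for all $r>0$.

The second result is linear Schauder theory, see \cite[Chapter IV]{Li}.

\begin{prop}\label{prop:linear}
Let $0<\beta\leq\gamma$, $\rho\leq1$, $z\in\{x_n\geq0\}$, and let $A$ be uniformly elliptic and satisfy \eqref{eq:holderA}. Suppose that $\p_tu-\di(A\nabla u)=f$ in $Q_\rho^+(z)$, and that either $u\equiv0$ or $\p_\nu^Au\equiv0$ on the (possibly empty) set $Q_\rho'(z)$. Then
\[
[u]_{1+\beta;Q_{\rho/2}^+(z)}\leq C(\beta)\,\rho^{-1-\beta}\Big(\sup_{Q_\rho^+(z)}|u|+\rho^{1+\gamma}\|f\|_{L^p(Q_\rho^+(z))}\Big).
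\]
\end{prop}

The third result is from \cite{ACF}, see also \cite[Chapter 2]{PSU}.

\begin{prop}[Alt--Caffarelli--Friedman]\label{prop:ACF}
Let $h_\pm\geq0$ be continuous and subharmonic in $\R^n$, with $h_+h_-=0$ and $h_\pm(0)=0$. Then
\[
J(r)=\frac1{r^4}\int_{B_r}\frac{|\nabla h_+|^2}{|x|^{n-2}}\int_{B_r}\frac{|\nabla h_-|^2}{|x|^{n-2}}
\]
is nondecreasing, and $J(r)\leq C(n)\,r^{-4}\sup_{B_{2r}}h_+^2\,\sup_{B_{2r}}h_-^2$.
\end{prop}

\subsection{Profiles and excess}
For $\xi\in\R^{n-1}$ and $x_n\geq0$ let
\[
P_\xi(x)=|\xi|\,\Ree\Big(x'\cdot\frac{\xi}{|\xi|}+ix_n\Big)^{3/2},\qquad P_0=0 .
\]
If $\xi=|\xi|e$ with $|e|=1$, then on $\{x_n=0\}$
\begin{equation}\label{eq:trace}
P_\xi=|\xi|\,(e\cdot x')_+^{3/2},\qquad \p_\nu P_\xi=\tfrac32|\xi|\,(e\cdot x')_-^{1/2},
\end{equation}
where $s_\pm=\max\{\pm s,0\}$. So $P_\xi$ is a stationary solution of \eqref{eq:main} with $A=I$, $f=0$. As a function of $\xi$ it is positively $1$-homogeneous and $C^1$ away from $0$. Hence
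\begin{equation}\label{eq:lip}
|P_\xi(x)-P_\eta(x)|\leq C|\xi-\eta|\,|x|^{3/2}.
\end{equation}

The parameter $\xi$ can be read off linearly. By symmetry and scaling, $\int_{Q_r^+}x'P_\xi=c_nr^{n+9/2}\xi$, where
\[
c_n=\int_{B_1^+}x_1P_{e_1}=\frac12\int_{B_1^+}(1-|x|^2)\,\p_1P_{e_1}>0 .
\]
For a function $w$ we therefore define its \emph{coefficient} and its \emph{excess} at scale $r$ by
\begin{equation}\label{eq:xi}
\xi_w(r)=c_n^{-1}r^{-n-9/2}\int_{Q_r^+}x'\,w,\qquad E_w(r)=\|w-P_{\xi_w(r)}\|_r .
\end{equation}
The coefficient is linear in $w$, and it satisfies $\xi_{P_\eta}(r)=\eta$ and $|\xi_w(r)|\leq Cr^{-3/2}\|w\|_r$. It follows that $E_w(r)\leq C\|w\|_r$. Applying the same bound at scale $s$ to $w-P_{\xi_w(r)}$, we also get
\begin{equation}\label{eq:increment}
|\xi_w(s)-\xi_w(r)|\leq Cr^{-3/2}E_w(r)\qquad\text{for }r/2\leq s\leq r .
\end{equation}

\section{Two Liouville theorems}\label{sec:liouville}

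In this section $T\in[0,\infty]$ and $\mu\in(\frac32,2)$. We consider functions on $\R^n_+\times(-\infty,T)$ with
\begin{equation}\label{eq:growth}
\|w\|_R\leq C_0\max\{R^{1+\alpha},R^\mu\}\qquad\text{for all }R>0 .
\end{equation}
Note that this restricts $w$ both at infinity and at the origin. Constants may depend on $C_0$, and functions are extended evenly in $x_n$.

\begin{lem}\label{lem:nonlinear}
Let $v$ solve \eqref{eq:main} in $\R^n_+\times(-\infty,T)$ with $A=I$ and $f=0$, and let $v$ satisfy \eqref{eq:growth}. Then $v=P_\eta$ for some $\eta\in\R^{n-1}$.
\end{lem}

\begin{proof}
\emph{Step 1: $v$ is stationary.} Fix $\tau>0$ and let $q(x,t)=v(x,t)-v(x,t-\tau)$. Then $q$ is caloric in $\{x_n>0\}$, and the boundary conditions give $q\,\p_\nu q\leq0$ on $\{x_n=0\}$. Hence the even extension of $q^2$ is subcaloric. By the sub-mean value inequality and \eqref{eq:AU}, for fixed $z$ and large $R$,
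\[
q(z)^2\leq CR^{-n-2}\int_{Q_R(z)}q^2\leq C\tau^2\|\p_tv\|_{2R}^2\leq C\tau^2R^{2\mu-4}.
\]
Letting $R\to\infty$ gives $q=0$, so $v=v(x)$. Now \eqref{eq:AU} and \eqref{eq:growth} yield $v(0)=0$ and
\[
|\nabla v(x)|\leq C\max\{|x|^\alpha,|x|^{\mu-1}\}.
\]

\emph{Step 2: $v$ is two-dimensional.} Let $e\in\R^{n-1}$. A zero of $v$ on $\{x_n=0\}$ is a minimum point of $v(\cdot,0)$, so $\p_ev=0$ there. Near any other point the even extension of $v$ is harmonic. Thus the continuous function $\p_ev$ is harmonic wherever it is nonzero, and Proposition \ref{prop:ACF} applies to $h_\pm=(\p_ev)_\pm$. It gives $J(r)\leq J(R)\leq CR^{4\mu-8}\to0$ as $R\to\infty$. So on each ball $B_r$ one of $h_\pm$ is constant, hence zero. Therefore $\p_ev$ does not change sign, whatever $e$ is.

It follows that all values of $\nabla_{x'}v$ lie on one ray. Indeed, if $a,b$ were nonzero values with different directions, then $e=a/|a|-b/|b|$ would satisfy $e\cdot a>0>e\cdot b$. Thus for some unit vector $e\in\R^{n-1}$ the function $v$ depends only on $\zeta=x'\cdot e+ix_n$, and $\p_ev\geq0$.

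\emph{Step 3: The planar case.} The function $\Phi=\p_ev-i\p_nv$ is holomorphic in the upper half-plane and continuous up to the real axis. There $\p_ev\,\p_nv=0$, so $\Phi^2$ is real on the axis and extends to an entire function by reflection. This function vanishes at $0$ and is $O(|\zeta|^{2\mu-2})$ at infinity, with $2\mu-2<2$. Hence $\Phi=b\zeta^{1/2}$ for some $b\in\mathbb C$. On the real axis $\Phi$ has nonnegative real and imaginary parts. Since $\Phi(1)=b$ and $\Phi(-1)=ib$, the number $b$ is real and nonnegative, and $v=\frac23b\Ree\zeta^{3/2}$.
\end{proof}

The second lemma concerns the linearization at $P_e$. For a unit vector $e\in\R^{n-1}$ let $\Lambda_e=\{x_n=0,\ x'\cdot e\leq0\}$.

\begin{lem}\label{lem:linear}
Let $w$ satisfy \eqref{eq:growth}, with $\nabla w\in L^2(D_R)$ for all $R$. Suppose that $w$ has zero trace on $\Lambda_e\times(-\infty,T)$, and that its even extension is caloric in $(\R^n\setminus\Lambda_e)\times(-\infty,T)$. If $\xi_w(1)=0$, then $w=0$.
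\end{lem}

\begin{proof}
We may take $e=e_{n-1}$, and we put $\zeta=x_{n-1}+ix_n=\rho e^{i\theta}$. The function $w$ is a weak solution of the homogeneous Dirichlet problem for the heat equation in the slit domain. Every such solution obeys the standard estimates
\[
\sup_{D_R}|w|+R\|\nabla w\|_R+R^2\|\p_tw\|_R\leq C\|w\|_{4R}.
\]
The first holds because $|w|$ is subcaloric across the slit. The other two follow by testing with $\varphi^2w$ and, after averaging in time, with $\varphi^2\p_tw$, where $\varphi$ is a cut-off function.

The slit domain is invariant under translations in $x''$ and $t$. Taking difference quotients, we see that the derivatives of $w$ in these variables solve the same problem. Repeated use of the estimates gives, for $R\geq1$,
\[
\sup_{D_R}|\nabla_{x''}w|\leq CR^{\mu-1},\qquad \sup_{D_R}\big(|\p_tw|+|D^2_{x''}w|\big)\leq CR^{\mu-2}.
\]
Letting $R\to\infty$, we obtain $w=w_0(\zeta)+\sum_{j=1}^{n-2}x_jw_j(\zeta)$.

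The functions $w_0,\dots,w_{n-2}$ are locally bounded and harmonic in the upper half-plane, with zero Neumann data on $\theta=0$ and zero Dirichlet data on $\theta=\pi$. Expand them in the basis $\cos((k+\frac12)\theta)$, $k\geq0$, of $L^2(0,\pi)$. The $k$-th coefficient is a combination of $\rho^{\pm(k+1/2)}$, and local boundedness excludes the negative power. At infinity $w_0=O(\rho^\mu)$ and $w_j=O(\rho^{\mu-1})$ for $j\geq1$, so
\[
w=a\Ree\zeta^{1/2}+b\Ree\zeta^{3/2}+\sum_{j=1}^{n-2}b_jx_j\Ree\zeta^{1/2}.
\]
Letting $R\to0$ in \eqref{eq:growth} gives $a=0$. Finally, by parity in $x''$, the condition $\xi_w(1)=0$ reads $bc_n=0$ and $b_j\int_{Q_1^+}x_j^2\Ree\zeta^{1/2}=0$. These integrals are positive, so $w=0$.
\end{proof}

\section{Decay of the excess}\label{sec:decay}

We now prove \eqref{eq:intro}. For Theorems \ref{thm:opt} and \ref{thm:fb} only the case $\sigma=\gamma$ of the next proposition is needed.

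\begin{prop}\label{prop:decay}
Let $\gamma\leq\sigma<1$ and $T\in[0,\infty]$. Let $u$ solve \eqref{eq:main} in $D_1$ with an admissible matrix $A$, and suppose that for $0<r\leq1$
\begin{equation}\label{eq:hyp}
\|u\|_r\leq r^{1+\alpha},\qquad \sup_{D_r}|(A-I)\nabla u|+r^\gamma\|f\|_{L^p(D_r)}\leq r^\sigma .
\end{equation}
Then $E_u(r)\leq C(\sigma)\,r^{1+\sigma}$ for $0<r\leq1$.
\end{prop}

\begin{proof}
For $\delta>0$ let
\[
\omega_\delta(r)=r^{1+\sigma}+\delta r^{1+\alpha},\qquad \Theta(u,\delta)=\sup_{0<r\leq1}\frac{E_u(r)}{\omega_\delta(r)} .
\]
The supremum is finite, because $E_u(r)\leq C\|u\|_r\leq Cr^{1+\alpha}$. It suffices to bound $\Theta(u,\delta)$ independently of $u$ and $\delta$, and then to let $\delta\to0$. Suppose instead that $\Theta_k=\Theta(u_k,\delta_k)\to\infty$, where the $u_k$ are solutions as in the statement, each with its own $A$, $f$ and $T$.

\medskip
\emph{Step 1: Rescaling.} Choose $r_k\in(0,1]$ with $\eps_k:=E_{u_k}(r_k)\geq\frac12\Theta_k\omega_{\delta_k}(r_k)$. Then
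\begin{equation}\label{eq:small}
r_k^{1+\sigma}/\eps_k\to0,
\end{equation}
and $r_k\to0$ since $\eps_k\leq C$. Put
\[
v_k(x,t)=\frac{u_k(r_kx,r_k^2t)}{\eps_k},\qquad \eta_k=\xi_{v_k}(1),\qquad w_k=v_k-P_{\eta_k}.
\]
Let $A_k$, $f_k$ and $T_k$ be the matrix, the right-hand side and the final time of the rescaled problem solved by $v_k$. By construction,
\begin{equation}\label{eq:norm}
\|w_k\|_1=1,\qquad \xi_{w_k}(1)=0 .
\end{equation}

Fix $\mu$ with $\max\{\frac32,1+\sigma\}<\mu<2$. For every $R\in(0,1/r_k]$, small or large,
\[
E_{v_k}(R)=\frac{E_{u_k}(Rr_k)}{\eps_k}\leq\frac{2\,\omega_{\delta_k}(Rr_k)}{\omega_{\delta_k}(r_k)}\leq2\max\{R^{1+\alpha},R^\mu\}.
\]
We sum \eqref{eq:increment} over the dyadic scales between $R$ and $1$. Since $1+\alpha<\frac32<\mu$, the sum is dominated by the term at scale $R$, and so $|\xi_{v_k}(R)-\eta_k|\leq CR^{-3/2}\max\{R^{1+\alpha},R^\mu\}$. By \eqref{eq:lip},
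\begin{equation}\label{eq:wk}
\|w_k\|_R\leq C\max\{R^{1+\alpha},R^\mu\}\qquad\text{for }0<R\leq1/r_k .
\end{equation}
Moreover, with $F_k=(A_k-I)\nabla v_k$, it follows from \eqref{eq:hyp} and \eqref{eq:small} that for fixed $R$
\begin{equation}\label{eq:errors}
\sup_{D_R}|F_k|+R^\gamma\|f_k\|_{L^p(D_R)}\leq R^\sigma\,r_k^{1+\sigma}/\eps_k\to0 .
\end{equation}

\medskip
\emph{Step 2: Compactness.} Let $j_k=\p_\nu^{A_k}v_k-\p_\nu P_{\eta_k}$. Subtracting the equations of $v_k$ and $P_{\eta_k}$, we get for a.e.\ $t$ and every $\varphi\in H^1(\R^n_+)$ vanishing outside $B_R$, with $k$ large,
\begin{equation}\label{eq:weak}
\int_{\R^n_+}\big(\p_tw_k\,\varphi+\nabla w_k\cdot\nabla\varphi\big)=\int_{\R^n_+}\big(f_k\varphi-F_k\cdot\nabla\varphi\big)+\int_{\{x_n=0\}}j_k\varphi .
\end{equation}
Both functions satisfy the Signorini conditions, so on $\{x_n=0\}$
\[
j_kw_k=-v_k\,\p_\nu P_{\eta_k}-P_{\eta_k}\,\p_\nu^{A_k}v_k\leq0,
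\]
however large $\eta_k$ may be. We take $\varphi=\psi^2w_k$ with a space-time cut-off $\psi$, drop the boundary term, and use \eqref{eq:wk} and \eqref{eq:errors}. This gives the Caccioppoli estimate
\begin{equation}\label{eq:cacc}
\sup_{-R^2<t<\min\{R^2,T_k\}}\int_{B_R^+}w_k^2+\int_{D_R}|\nabla w_k|^2\leq C(R).
\end{equation}
By \eqref{eq:weak}, $\p_tw_k$ is then bounded in $L^2_tH^{-1}(B_R^+)$.

Pass to a subsequence with $T_k\to T\in[0,\infty]$. By the Aubin--Lions lemma, along a further subsequence $w_k\to w$ strongly and $\nabla w_k\rightharpoonup\nabla w$ weakly in $L^2$ on compact subsets of $\overline{\R^n_+}\times(-\infty,T)$. By the first term in \eqref{eq:cacc}, no $L^2$ mass is lost near the final time. Hence $w$ satisfies \eqref{eq:growth}, $\nabla w\in L^2(D_R)$ for all $R$, and \eqref{eq:norm} gives
\begin{equation}\label{eq:limit}
\|w\|_1=1,\qquad \xi_w(1)=0 .
\end{equation}
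We obtain a contradiction by showing that $w=0$. After passing to a subsequence, one of the next two steps applies.

\medskip
\emph{Step 3: The case $\eta_k\to\eta\in\R^{n-1}$.} Now $\|v_k\|_R$ is bounded for each $R$. By \eqref{eq:AU}, $v_k$ and $\nabla v_k$ converge to $v=w+P_\eta$ and $\nabla v$, locally uniformly up to $\{x_n=0\}$, and $\p_tv_k$ is locally bounded in $L^2$. In view of \eqref{eq:errors}, $v$ solves \eqref{eq:main} with $A=I$ and $f=0$. It also satisfies \eqref{eq:growth}, so $v=P_{\bar\eta}$ for some $\bar\eta$ by Lemma \ref{lem:nonlinear}. Then $\bar\eta-\eta=\xi_w(1)=0$, and $w=0$.

\medskip
\emph{Step 4: The case $|\eta_k|\to\infty$, $\eta_k/|\eta_k|\to e$.} The functions $v_k/|\eta_k|$ solve \eqref{eq:main} with right-hand side $f_k/|\eta_k|$, and they converge to $P_e$ locally in $L^2$. By \eqref{eq:AU} and \eqref{eq:errors}, locally uniformly on $\{x_n=0\}\times(-\infty,T)$,
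\[
v_k/|\eta_k|\to P_e,\qquad \p_\nu^{A_k}v_k/|\eta_k|\to\p_\nu P_e .
\]
We compare with \eqref{eq:trace}, for $k$ large. On a compact subset of $\{x_n=0,\ x'\cdot e>0,\ t<T\}$ both $v_k$ and $P_{\eta_k}$ are positive, so $j_k=0$ there. On a compact subset of $\{x_n=0,\ x'\cdot e<0,\ t<T\}$ both $\p_\nu^{A_k}v_k$ and $\p_\nu P_{\eta_k}$ are positive, so $w_k=0$ there.

Thus $w$ has zero trace on $\Lambda_e$. Passing to the limit in \eqref{eq:weak}, with test functions supported away from $\Lambda_e$, shows that the even extension of $w$ is caloric off $\Lambda_e$. Lemma \ref{lem:linear} gives $w=0$.

In both cases \eqref{eq:limit} is contradicted.
\end{proof}

\section{Optimal regularity}\label{sec:opt}

Let $u$ be as in Theorem \ref{thm:opt}. By homogeneity we may assume $N\leq1$. We work with the relatively closed set
\[
Z=\{z\in Q_1':\ u(z)=\p_\nu^Au(z)=0\},\qquad Z_0=Z\cap\overline{Q_{1/2}} .
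\]
By continuity, $\Gamma_u\subset Z$. On $Z$ the tangential gradient vanishes because $u\geq0$ on $Q_1'$, and hence $\nabla u=0$ there. The set $Q_1'\setminus Z$ is the disjoint union of the relatively open sets $\{u>0\}$ and $\{\p_\nu^Au>0\}$. Therefore
\begin{equation}\label{eq:alt}
\text{on a connected subset of }Q_1'\setminus Z,\text{ either }u>0\text{ throughout or }\p_\nu^Au>0\text{ throughout.}
\end{equation}

For $z_0\in Z_0$ write $A(z_0)=LL^{\mathsf T}$, with $L=L(z_0)$ upper triangular and with positive diagonal. This matrix depends smoothly on $A(z_0)$, and it preserves $\R^n_+$. (It is block diagonal when $A(z_0)$ is, so the off-diagonal normalization of \cite{AS}, if present, is preserved.) The function
\[
u_{z_0}(y,s)=u(x_0+Ly,\,t_0+s)
\]
solves \eqref{eq:main} in $D_{r_0}$, with $T=-t_0$ and with the matrix $\tilde A=L^{-1}A(x_0+Ly,t_0+s)L^{-\mathsf T}$, for which $\tilde A(0)=I$. Here $r_0=r_0(\lambda)\in(0,1)$ is chosen so that $D_{r_0}$ is mapped into $Q_{3/4}^+$. We abbreviate $\xi(z_0,r)=\xi_{u_{z_0}}(r)$ and set
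\[
m(r)=\begin{cases}r^{1/2}&\text{if }\gamma>\frac12,\\ r^{1/2}(2+|\ln r|)&\text{if }\gamma=\frac12,\\ r^\gamma&\text{if }\gamma<\frac12.\end{cases}
\]
The function $m$ is increasing, $m(3r)\leq3m(r)$, and $m(r)\geq r^\gamma$ for $r\leq1$.

\begin{cor}\label{cor:growth}
Let $z_0\in Z_0$. For $0<r\leq r_0$ and $r/2\leq s\leq r$,
\begin{equation}\label{eq:excess}
\|u_{z_0}-P_{\xi(z_0,r)}\|_r\leq Cr^{1+\gamma},\qquad |\xi(z_0,s)-\xi(z_0,r)|\leq Cr^{\gamma-1/2}.
\end{equation}
Moreover, for $z\in\overline{Q_{3/4}^+}$ and $d=d(z,z_0)$,
\begin{equation}\label{eq:optgrowth}
|u(z)|\leq Cd\,m(d),\qquad|\nabla u(z)|\leq Cm(d).
\end{equation}
\end{cor}

\begin{proof}
Since $u$ and $\nabla u$ vanish at $z_0$, Proposition \ref{prop:AU} gives $|u_{z_0}|\leq Cr^{1+\alpha}$ and $|\nabla u_{z_0}|\leq C$ in $D_r$. By \eqref{eq:holderA}, $|\tilde A-I|\leq Cr^\gamma$ in $D_r$. So after a dilation by $r_0$ and division by a constant, $u_{z_0}$ satisfies \eqref{eq:hyp} with $\sigma=\gamma$. Proposition \ref{prop:decay} and \eqref{eq:increment} give \eqref{eq:excess}.

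Starting from $|\xi(z_0,r_0)|\leq C$ and summing over dyadic scales, we find $|\xi(z_0,r)|\leq Cr^{-1/2}m(r)$. Hence $\|u_{z_0}\|_r\leq Cr\,m(r)$. Now \eqref{eq:optgrowth} follows from \eqref{eq:AU} for small $d$, and from Proposition \ref{prop:AU} otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
Proposition \ref{prop:AU} bounds $u$ and $\nabla u$. It remains to show that for distinct $z,\bar z\in\overline{Q_{1/4}^+}$ and $r=d(z,\bar z)$,
\begin{equation}\label{eq:goal}
|\nabla u(z)-\nabla u(\bar z)|\leq Cm(r),\qquad\text{and}\qquad |u(z)-u(\bar z)|\leq Cr\,m(r)\ \text{ if }x=\bar x .
\end{equation}
Let $\rho(\cdot)=\min\{d(\cdot,Z),\frac18\}$, a $1$-Lipschitz function. We have
\begin{equation}\label{eq:rho}
|u|\leq C\rho\,m(\rho),\qquad|\nabla u|\leq Cm(\rho)\qquad\text{in }\overline{Q_{3/8}^+}.
\end{equation}
Where $\rho<\frac18$, this is \eqref{eq:optgrowth} at a nearest point of $Z$, which lies in $Z_0$. Elsewhere it follows from Proposition \ref{prop:AU}.

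Assume $\bar t\leq t$ and write $\rho=\rho(z)$. If $r\geq\rho/2$, then $\rho(z),\rho(\bar z)\leq3r$, and \eqref{eq:goal} follows from \eqref{eq:rho}.

If $r<\rho/2$, then $\bar z\in Q_{\rho/2}(z)$. The convex set $Q_\rho'(z)$ does not meet $Z$, so by \eqref{eq:alt} either $\p_\nu^Au\equiv0$ or $u\equiv0$ on it. By \eqref{eq:rho}, $|u|\leq C\rho\,m(\rho)$ in $Q_\rho^+(z)$. Proposition \ref{prop:linear} with $\beta=\min\{\gamma,\frac12\}$ gives
\[
[u]_{1+\beta;Q_{\rho/2}^+(z)}\leq C\rho^{-\beta}m(\rho)\leq Cr^{-\beta}m(r),
\]
since $s^{-\beta}m(s)$ is nonincreasing on $(0,1]$. This proves \eqref{eq:goal}.
\end{proof}

\section{The regular free boundary}\label{sec:fb}

We keep the notation of Section \ref{sec:opt} and assume $\gamma>\frac12$. By \eqref{eq:excess} and \eqref{eq:lip}, the limit $\xi(z_0)=\lim_{r\to0}\xi(z_0,r)$ exists for each $z_0\in Z_0$. It is bounded by $C$, and for $0<r\leq r_0$
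\begin{equation}\label{eq:expansion}
|\xi(z_0,r)-\xi(z_0)|\leq Cr^{\gamma-1/2},\qquad\|u_{z_0}-P_{\xi(z_0)}\|_r\leq Cr^{1+\gamma}.
\end{equation}
Let $L'$ be the upper left $(n-1)\times(n-1)$ block of $L(z_0)$. When $\xi(z_0)\neq0$, let $e(z_0)$ be the unit vector in the direction of $(L')^{-\mathsf T}\xi(z_0)$.

\begin{lem}\label{lem:fb}
There is $\beta\in(0,1)$ such that the following hold.
\begin{itemize}
\item[(i)] The map $\xi:Z_0\to\R^{n-1}$ is H\"older continuous.
\item[(ii)] For $z_0\in Z_0$, we have $\kappa_{z_0}=\frac32$ if and only if $\xi(z_0)\neq0$.
\item[(iii)] For each $c>0$ there are $K,d_0>0$ with the following property. If $z_0\in Z_0$, $|\xi(z_0)|\geq c$, $z\in Q_1'$ and $d=d(z,z_0)\leq d_0$, then
\begin{align*}
u(z)&>0&&\text{if }\ e(z_0)\cdot(x'-x_0')>Kd^{1+\beta},\\
\p_\nu^Au(z)&>0&&\text{if }\ e(z_0)\cdot(x'-x_0')<-Kd^{1+\beta}.
\end{align*}
\end{itemize}
\end{lem}

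\begin{proof}
(i) Let $z_0,z_1\in Z_0$ and $d=d(z_0,z_1)\leq1$. With respect to the parabolic metric, $u$ is Lipschitz and $L$ is $\gamma$-H\"older. So $|u_{z_0}-u_{z_1}|\leq Cd^\gamma$ in $Q_{r_0}^+$. By \eqref{eq:xi} and \eqref{eq:expansion},
\[
|\xi(z_0)-\xi(z_1)|\leq Cr^{\gamma-1/2}+Cr^{-3/2}d^\gamma ,
\]
and we choose $r=r_0d^{\gamma/(1+\gamma)}$.

(ii) In the variables $(y,s)$, the weight in $H(r)$ is $|s|^{-n/2}e^{-|y|^2/(4|s|)}\leq r^{-n}e^{-|y|^2/(16r^2)}$. The region $|y|\geq r_0/2$ contributes an exponentially small amount. We split the rest into $|y|<2r$ and the annuli $2^jr\leq|y|<2^{j+1}r$, $j\geq1$. By \eqref{eq:expansion}, the weighted integral of $(u_{z_0}-P_{\xi(z_0)})^2$ is at most
\[
C\sum_{j\geq0}e^{-4^j/16}\,2^{j(n+2)}(2^jr)^{2+2\gamma}\leq Cr^{2+2\gamma}.
\]
By homogeneity of $P_\xi$ we conclude that $H(r)^{1/2}=c_0|\xi(z_0)|r^{3/2}+O(r^{1+\gamma})$ with $c_0>0$. This proves (ii).

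(iii) For $r\leq r_0/4$, the function $W(y,s)=r^{-3/2}u_{z_0}(ry,r^2s)-P_{\xi(z_0)}(y)$ is bounded in $H^{1+\alpha,(1+\alpha)/2}(D_1)$ by \eqref{eq:AU}. By \eqref{eq:expansion}, $\|W\|_1\leq Cr^{\gamma-1/2}$. Interpolation gives $|W|+|\nabla W|\leq Cr^\theta$ in $D_1$, for some $\theta\in(0,\gamma)$. Also $|(\tilde A-I)\nabla u_{z_0}|\leq Cr^{1/2+\gamma}$ in $D_r$.

On the thin space $x'-x_0'=L'y'$, and $\p_\nu^Au=L_{nn}\,\p_\nu^{\tilde A}u_{z_0}$. Take $r$ comparable to $d$, and put $\ell=e(z_0)\cdot(x'-x_0')$. Then \eqref{eq:trace} gives
\[
u(z)\geq C^{-1}c\,\ell_+^{3/2}-Cd^{3/2+\theta},\qquad \p_\nu^Au(z)\geq C^{-1}c\,\ell_-^{1/2}-Cd^{1/2+\theta}.
\]
This proves (iii) with $\beta=2\theta/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fb}]
Let $z_0\in\mathcal R_u$. The statement is local, so after a translation and a dilation we may assume $z_0\in Q_{1/4}'$. By Lemma \ref{lem:fb}(ii), $\xi(z_0)\neq0$. Rotate $\R^{n-1}$ so that $e(z_0)=e_{n-1}$, and for small $\delta$ let
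\[
V=\{z\in Q_1':\ |x''-x_0''|<\delta,\ |x_{n-1}-x_{0,n-1}|<\delta,\ |t-t_0|<\delta^2\}.
\]
By Lemma \ref{lem:fb}(i), on $Z\cap V$ we have $|\xi|\geq c:=|\xi(z_0)|/2$, the vector $e(\cdot)$ is H\"older continuous, and $e(\cdot)\cdot e_{n-1}\geq\frac12$. By (iii), each point of $Z\cap V$ is a limit of points of $Q_1'$ where $u>0$, so it lies in $\Gamma_u$. With (ii), this gives
\[
Z\cap V=\Gamma_u\cap V=\mathcal R_u\cap V .
\]
In particular $\mathcal R_u$ is relatively open in $\Gamma_u$.

Consider a segment crossing $V$ in the direction $e_{n-1}$. By (iii) at $z_0$, for $\delta$ small we have $u>0$ at one endpoint and $\p_\nu^Au>0$ at the other. By \eqref{eq:alt}, the segment meets $Z\cap V$.

Next let $z,\bar z\in Z\cap V$. Neither conclusion of (iii) can hold at $\bar z$, so
\begin{equation}\label{eq:flat}
|e(z)\cdot(\bar x'-x')|\leq Kd(z,\bar z)^{1+\beta}.
\end{equation}
Since $e(z)\cdot e_{n-1}\geq\frac12$ and $\delta$ is small, this implies $d(z,\bar z)\leq C(|\bar x''-x''|+|\bar t-t|^{1/2})$. So each segment meets $Z$ exactly once, and $Z\cap V$ is a graph $x_{n-1}=g(x'',t)$. Write $e(z)=(e''(z),\,e(z)\cdot e_{n-1})$ and $b(z)=-e''(z)/(e(z)\cdot e_{n-1})$. Then \eqref{eq:flat} yields
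\[
|g(\bar x'',\bar t)-g(x'',t)-b(z)\cdot(\bar x''-x'')|\leq CK\big(|\bar x''-x''|+|\bar t-t|^{1/2}\big)^{1+\beta}.
\]
Hence $\nabla_{x''}g=b$, which is H\"older continuous, and $g$ is $\frac{1+\beta}2$-H\"older in $t$. Decreasing $\beta$ if necessary, we get $g\in H^{1+\beta,(1+\beta)/2}$.
\end{proof}

\begin{rmk}[The case $f=0$]\label{rmk:f0}
If $f=0$, then for every $p>n+2$ we have $|u(z)|\leq CNd(z,z_0)^{3/2}$ for $z_0\in Z_0$ and $z\in\overline{Q_{3/4}^+}$, and Theorem \ref{thm:fb} holds.

Indeed, suppose that $|\nabla u_{z_0}|\leq Cr^b$ in $D_r$, which is true for $b=0$. Then \eqref{eq:hyp} holds, up to a constant, for every $\sigma\in[\gamma,1)$ with $\sigma\leq\gamma+b$. The proof of Corollary \ref{cor:growth} gives \eqref{eq:excess} and \eqref{eq:optgrowth} with $\sigma$ in place of $\gamma$. This allows us to replace $b$ by any number less than $\min\{\gamma+b,\frac12\}$. After finitely many steps we may take $\sigma>\frac12$. This gives the growth estimate, and also \eqref{eq:expansion} with $\sigma$ in place of $\gamma$. The rest of this section uses $\gamma>\frac12$ only through \eqref{eq:expansion}.
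\end{rmk}

\end{document}
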